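\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\stl}{\vspace{3mm}}
\newcommand{\D}{{\cal D}}
\newcommand{\J}{{\cal J}}
\newcommand{\R}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{coro}[theo]{\sc Corollary}
\newtheorem{nota}[theo]{\sc Notation}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{exem}[theo]{\sc Example}

\newenvironment{demo}[1][Proof]{\noindent{\it #1.}\ }{\nopagebreak\ $\square$\par\stl}

\begin{document}

\begin{center}{\bf Finite generation of localizations and of local cohomology

$\D$-modules over the integers}\footnote{{\it 2020 Mathematics Subject
Classification:} 13N10, 13D45, 14F10, 14F18, 13A35.

\noindent{\it Keywords:} $\D$-modules in mixed characteristic, local
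cohomology, Bernstein polynomial, multiplier ideal, Frobenius descent.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\sc Abstract}.
Over a field, every localization $R[1/f]$ of a polynomial ring $R$ is
finitely generated over the ring of differential operators. Over $\Z$ or
$\Z_p$ this may fail. We determine, for every $f$ and outside a finite set of
primes, when it holds: exactly when the localization in characteristic zero is
generated by the forms with logarithmic poles. In that case $1/f$ is a
generator. The same criterion holds for the local cohomology module
$H^r_I(R)$ of an ideal $I$ with $r$ generators. For a hypersurface with
rational singularities, it means that the hypersurface is a rational homology
manifold.

\medskip

\section{Introduction}

Let $A$ be a commutative ring, $R_A=A[x_1,\ldots,x_n]$, and let
$$\D_A=\bigoplus_{\alpha\in{\bf N}^n}R_A\,\partial^{[\alpha]},\qquad
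\partial^{[\alpha]}=\partial^\alpha/\alpha!\,,$$
be the ring of $A$-linear differential operators of $R_A$. The localizations
$R_A[1/f]$ and the local cohomology modules of $R_A$ are left $\D_A$-modules.

When $A$ is a field, these modules are finitely generated. In characteristic
zero this underlies the finiteness theorems of G.~Lyubeznik \cite{Ly1}, and it
comes from the functional equation of J.~Bernstein \cite{Bern}:
\begin{equation}\label{bern}
b(s)f^s=Q(s)\cdot f^{s+1},\qquad Q(s)\in\D_A[s].
\end{equation}
The monic polynomial $b(s)$ of least degree in such an equation is the
{\em Bernstein polynomial} $b_f(s)$. Its roots are negative rational numbers,
by a theorem of M.~Kashiwara \cite{Kas}. We put $\tilde b_f(s)=b_f(s)/(s+1)$.
In positive characteristic, J.~\`Alvarez Montaner, M.~Blickle and G.~Lyubeznik
obtained a sharper statement.

\begin{theo}[\cite{ABL}]\label{abl}
If $k$ is a field of characteristic $p>0$ and $f\in R_k$ is nonzero, then
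$1/f$ generates the $\D_k$-module $R_k[1/f]$.
\end{theo}

Differential operators are also a basic tool for local cohomology over $\Z$
and over discrete valuation rings (see \cite{BBLSZ} and the survey \cite{WZ}).
There, however, finite generation is lost. For instance, if $I$ is the ideal of
the three maximal minors of a generic $2\times3$ matrix, then $H^3_I(R_\Z)$ is
a nonzero $\Q$-vector space supported at the origin (\cite{LSW}). It is not
finitely generated over $\D_\Z$, and it is a quotient of $R_\Z[1/f]$, where $f$
is the product of the minors.

\stl

This raises the problem of deciding for which $f$ the theorem of Bernstein and
Theorem \ref{abl} persist in mixed characteristic. We know of no criterion in
the literature. The two theorems over fields do not give one. For large $j$,
they say that the quotient $R_{\Z_p}[1/f]/\D_{\Z_p}f^{-j}$ vanishes after
inverting $p$ and after reducing modulo $p$. But so does $\Q_p/\Z_p$.

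\stl

We solve this problem for all but finitely many primes. Let $\J_f$ be the
multiplier ideal of $f^{1-\epsilon}$, $0<\epsilon\ll1$, in characteristic zero.
It consists of the polynomials $a$ such that $a\,dx_1\wedge\cdots\wedge dx_n/f$
has at most simple poles on a log resolution of $f$. In particular $f\in\J_f$.
One says that $f$ is {\em log canonical} when $\J_f$ is the unit ideal.

\begin{theo}\label{main}
Let $f\in R_\Z$ be nonconstant. The following conditions are equivalent:
\begin{enumerate}
\item The $\D_\Q$-module $R_\Q[1/f]$ is generated by $\J_f\cdot(1/f)$.
\item There is an integer $N\geq1$ such that, for $A=\Z[1/N]$, the
$\D_A$-module $R_A[1/f]$ is generated by $1/f$.
\item For infinitely many primes $p$, the $\D_{\Z_p}$-module $R_{\Z_p}[1/f]$
is finitely generated.
\end{enumerate}
\end{theo}

Thus, for large $p$, either $1/f$ is a generator or no finite set generates,
and the alternative does not depend on $p$. By contrast, the length of
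$R_{{\bf F}_p}[1/f]$ may vary with $p$ for arbitrarily large $p$ (\cite{Bit}).

Condition 1 can often be read on the Bernstein polynomial. Let $Y\subset\C^n$
be the hypersurface defined by $f$.

\begin{coro}\label{corb}
Assume that $f$ is reduced.
\begin{enumerate}
\item[(a)] If $Y$ is a rational homology manifold, that is, if $\tilde b_f(s)$
has no integral root, then the conditions of Theorem \ref{main} hold.
\item[(b)] If $f$ is log canonical, they hold if and only if $-1$ is the only
integral root of $b_f(s)$.
\item[(c)] If $Y$ has rational singularities, they hold if and only if $Y$ is a
rational homology manifold.
\end{enumerate}
\end{coro}

\begin{exem}{\em
The quadric $f=x_1^2+\cdots+x_n^2$, $n\geq2$, is log canonical, with
$b_f(s)=(s+1)(s+n/2)$. So for large $p$, the module $R_{\Z_p}[1/f]$ is finitely
generated if and only if $n$ is odd or $n=2$. (We believe that the failure for
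$n=4$ was already known.)}
\end{exem}

For isolated singularities, the criterion involves the mixed Hodge structure on
the cohomology of the link.

\begin{coro}\label{coriso}
Assume that $n\geq2$ and that $Y$ is reduced with isolated singularities. The
conditions of Theorem \ref{main} hold if and only if, for the link $\Sigma$ of
each singular point, $H^{n-2}(\Sigma,\Q)$ is pure of weight $0$. In particular,
they hold for all reduced plane curves. For $n=3$, they hold if and only if all
the exceptional curves of a good resolution of $Y$ are rational.
\end{coro}

\begin{exem}{\em
Let $m\geq3$. By Corollary \ref{coriso}, finite generation fails for every
nonsingular form of degree $m$ in $m$ variables. Yet it holds for the universal
form $f=\sum_{|\alpha|=m}t_\alpha x^\alpha$, viewed as a polynomial in $t$ and
$x_1,\ldots,x_m$. Indeed,
$$\Big[\sum_{|\alpha|=m}\frac{m!}{\alpha!}\,\partial_x^\alpha\,
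\partial_{t_\alpha}\Big]\cdot f^{s+1}
=(s+1)\prod_{j=0}^{m-1}(ms+m+j)\,f^s ,$$
so the roots of $b_f(s)$ lie in $]-2,-1]$. Hence $f$ is log canonical
(\cite{Kol}, Theorem 10.6), and Corollary \ref{corb}(b) applies.}
\end{exem}

Theorem \ref{main} is the case of one equation in a result on local cohomology,
which we state over a number field $K$ with ring of integers ${\cal O}_K$.

\begin{nota}\label{nota}
Let $h_1,\ldots,h_r\in R_{{\cal O}_K}$ be nonconstant. We put $f=h_1\cdots h_r$
and $f_i=f/h_i$. For an ${\cal O}_K$-algebra $A$, we put
$$\R_A=H^r_{(h_1,\ldots,h_r)}(R_A)=R_A[1/f]\Big/\sum_{i=1}^rR_A[1/f_i].$$
The class of $f^{-j}$ is denoted $\delta_j$, and $\delta=\delta_1$. For a finite
place $v$ of $K$, we denote by $K_v$ the completion, by $V$ its ring of
integers, by $k$ the residue field and by $p$ its characteristic.
\end{nota}

The $h_i$ are not required to form a regular sequence. Note that
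$\R_A=\R_{{\cal O}_K}\otimes A$. We write ``almost all $v$'' for ``all but
finitely many $v$''.

\begin{theo}\label{maingen}
The following conditions are equivalent:
\begin{enumerate}
\item $\R_K=\D_K\,\J_f\,\delta$.
\item There is an integer $N\geq1$ such that $\R_A=\D_A\delta$ for
$A={\cal O}_K[1/N]$.
\item For infinitely many $v$, the $\D_V$-module $\R_V$ is finitely generated.
\end{enumerate}
If they fail, then for almost all $v$ the $\D_V$-module $\R_V$ has a nonzero
quotient which is a $K_v$-vector space.
\end{theo}

So the phenomenon seen on the $2\times3$ matrix is the only obstruction at
large primes. We also obtain an integral form of a theorem of D.~Barlet and
M.~Kashiwara \cite{BK} on the fundamental class.

\begin{coro}\label{corci}
Assume that $h_1,\ldots,h_r$ define a reduced complete intersection
$Y\subset\C^n$ of codimension $r$ which is a rational homology manifold. Then
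the conditions of Theorem \ref{maingen} hold. Moreover, for some
$A={\cal O}_K[1/N]$, the module $\R_A$ is generated by the products of $\delta$
with the maximal minors of the Jacobian matrix of $h$.
\end{coro}

Let us describe the argument for $1\Rightarrow2$. Put $\cP=\D_V\delta$. The
equation (\ref{bern}) bounds the power of $p$ needed to bring $\delta_j$ into
$\cP$. This bound allows us to construct a morphism from $\cP/p\cP$ to its
Frobenius pull-back. Condition 1 makes the morphism surjective, by a theorem of
M.~Musta\c t\u a and W.~Zhang \cite{MZ}. It is then injective for reasons of
length, and this forces $\cP=\R_V$.

Several ingredients have precedents. Bernstein's equation is used for $p$-adic
estimates by T.~Bitoun and A.~Bode \cite{BB}. The series which defines our
morphism goes back to Dwork; it is the one that defines the Cartier operator of
F.~Beukers and M.~Vlasenko \cite{BV}. The idea that a connection can force a
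Cartier operator to have a large image appears in the work of N.~Katz
\cite{Katz}. Closest to our setting, C.~Dodd \cite{Dodd} relates Frobenius to
the Hodge filtration on $p$-adic completions of Hodge modules, using operators
of levels $0$ and $1$. Our question concerns modules that are not completed,
and we do not use his results.

\stl

Part \ref{recall} collects the results that we quote. The two $p$-adic
constructions are in part \ref{padic}, and the statements above are proved in
part \ref{proofs}. Part \ref{remarks} discusses their hypotheses and limits.

\section{Frobenius pull-back and reduction modulo $p$}\label{recall}

We keep Notation \ref{nota}. By \cite{BBLSZ}, a local cohomology module of a
smooth $\Z$-algebra has finitely many associated primes. Applying this to
$R_{{\cal O}_K[1/N]}$ and using flatness, we see that almost all $v$ have the
following properties:
\begin{equation}\label{good}
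k=V/pV,\qquad f\notin pR_V,\qquad \R_V\mbox{ has no $p$-torsion.}
\end{equation}
From now on we only consider such places. Since $\R_V\subset\R_{K_v}$, any given
$\D_K$-linear relation between the $\delta_j$ holds over $\D_V$ for almost
all~$v$.

\stl

Let $\phi$ be the endomorphism of $R_V$ which is the Frobenius automorphism on
$V$ and sends $x_i$ to $x_i^p$. The ring $R_V$ is free over $\phi(R_V)$, with
basis the monomials $x^\alpha$, $0\leq\alpha_i<p$. For a $\D_V$-module $M$, the
pull-back $\phi^*M=R_V\otimes_{\phi,R_V}M$ is a $\D_V$-module by the chain rule:
$$\sum_\alpha t^\alpha\,\partial^{[\alpha]}(a\otimes m)=
\sum_\beta a(x+t)\prod_{i=1}^n\big((x_i+t_i)^p-x_i^p\big)^{\beta_i}
\otimes\partial^{[\beta]}m .$$
The functor $\phi^*$ is exact, and $a\otimes u\mapsto a\phi(u)$ is a
$\D_V$-linear isomorphism from $\phi^*(R_V[1/f])$ onto $R_V[1/\phi(f)]$.

If $pM=0$, then $\phi^*M$ is the Frobenius pull-back $F^*M$. On its $e$-th
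iterate $F^{e*}M$, with $q=p^e$, we have $a^q\otimes m=1\otimes am$ and
\begin{equation}\label{chain}
\partial^{[\alpha]}(a\otimes m)=\sum_{\gamma+q\beta=\alpha}
\partial^{[\gamma]}(a)\otimes\partial^{[\beta]}m .
\end{equation}
Each $a\in R_k$ is uniquely written $a=\sum x^\alpha a_\alpha^p$, with
$0\leq\alpha_i<p$. We denote by $(a)^{[1/p]}$ the ideal generated by the
$a_\alpha$. The next lemma is the part of Frobenius descent that we need
(see \cite{ABL}).

\begin{lemm}\label{descent}
Let $M$ be a $\D_k$-module.
\begin{enumerate}
\item[(a)] Let $T\in\D_k$. For large $q=p^e$, the operator $T$ commutes with
$q$-th powers, and $T(a\otimes m)=T(a)\otimes m$ in $F^{e*}M$.
\item[(b)] The map $M'\mapsto F^*M'$ is a bijection from the submodules of $M$
onto those of $F^*M$. In particular, $M$ and $F^*M$ have the same length.
\item[(c)] We have $a\otimes m\in F^*M'$ if and only if $(a)^{[1/p]}m\subset M'$.
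\end{enumerate}
\end{lemm}

\begin{demo}
The $\partial^{[\alpha]}$ with all $\alpha_i<q$ span ${\rm End}_{R_k^q}(R_k)$
over $R_k$. By (\ref{chain}) they act on the first factor, which gives (a). We
have $F^*M=\bigoplus x^\alpha\otimes M$, whence (c) and the injectivity in (b).
A submodule $M''$ of $F^*M$ is stable under ${\rm End}_{R_k^p}(R_k)$. So it
equals $\bigoplus x^\alpha\otimes M'$, with $M'=\{m\,|\,1\otimes m\in M''\}$.
This $M'$ is a submodule, since $a^p(1\otimes m)=1\otimes am$ and
$\partial^{[p\beta]}(1\otimes m)=1\otimes\partial^{[\beta]}m$.
\end{demo}

Fix generators of $\J_f$ in $R_{{\cal O}_K}$. We denote by $\J_V$ and $\J_k$ the
ideals that they generate in $R_V$ and $R_k$.

\begin{theo}[\cite{HY}, \cite{MZ}]\label{mz}
There is an integer $c\geq1$ such that $(f^{p-c})^{[1/p]}=\J_k$ for almost all
$v$.
\end{theo}

Indeed, $(f^{p-c})^{[1/p]}$ is the test ideal of $f^{1-c/p}$ (\cite{BMS}, Lemma
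2.1). For almost all $v$, every test ideal of $f$ is contained in the reduction
of the multiplier ideal with the same exponent (\cite{HY}). The reverse
inclusion at the exponent $1-c/p$, for $c$ large and independent of $v$, is
Theorem B(i) of \cite{MZ} with $\lambda=1$.

\stl

For a ring $A$, let $B_i\subset\D_A$ be the $A$-span of the operators
$x^\alpha\partial^{[\beta]}$ with $|\alpha|+|\beta|\leq i$.

\begin{theo}[\cite{Bav}, \cite{Ly2}]\label{length}
Let $M$ be a $\D_k$-module with an exhaustive increasing filtration by
$k$-subspaces $M_i$, such that $B_jM_i\subset M_{i+j}$ and $\dim_kM_i=O(i^n)$.
Then $M$ has finite length.
\end{theo}

Finally, the Gauss--Manin connection of a smooth projective family is a
convergent isocrystal. In coordinates, this reads as follows.

\begin{theo}[\cite{Og}, Theorem 3.1; \cite{Be1}, Th\'eor\`eme 5]\label{conv}
Let $C$ be a smooth $V$-algebra with \'etale coordinates $z_1,\ldots,z_d$. Let
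$E\to{\rm Spec}\,C$ be smooth and projective, with projective de Rham cohomology
modules, and let $G$ be one of these modules. For each $g\in G$, there is a
function $\kappa:{\bf N}\to{\bf N}$ with $\kappa(i)/i\to0$ such that
$\partial_z^{[\gamma]}g\in p^{-\kappa(|\gamma|)}G$ for all $\gamma$.
\end{theo}

\section{The module $\D_V\delta$ and the simple quotients of $\R_K$}\label{padic}

We put $\cP=\D_V\delta\subset\R_V$ and $\overline{\cP}=\cP/p\cP$. The class of
$u\in\cP$ in $\overline{\cP}$ is denoted $\bar u$. We stress that the natural map
$\overline{\cP}\to\R_k$ need not be injective.

\begin{lemm}\label{finite}
The $\D_k$-module $\overline{\cP}$ has finite length.
\end{lemm}

\begin{demo}
The $V$-module $f^{i+1}B_i\cdot(1/f)$ consists of polynomials of degree at most
$(\deg f+1)i$. As $V$ is principal, it is generated by $O(i^n)$ elements. Thus
Theorem \ref{length} applies to the filtration $B_i\bar\delta$.
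\end{demo}

\begin{lemm}\label{growth}
Assume that $\R_K=\D_K\delta$. For almost all $v$, we have
\begin{equation}\label{half}
p^{\lfloor j/2\rfloor}\,\delta_{j+1}\in\cP\qquad\mbox{for all }j\geq0.
\end{equation}
\end{lemm}

\begin{demo}
Write the roots of $b_f(s)$, with multiplicities, as $-n_1/m,\ldots,-n_\mu/m$,
where $m$ and the $n_l$ are positive integers. We have an equation (\ref{bern})
with $b(s)=\prod_l(ms+n_l)$ and $Q(s)\in\D_K[s]$. Let $j_0=\max_ln_l$. For almost
all $v$, we have $Q(s)\in\D_V[s]$, $\delta_{j_0}\in\cP$ and $p>4m\mu$.

Then (\ref{half}) is clear for $j<j_0$. For $j\geq j_0$, we use (\ref{bern}) at
$s=-j_0-1,\ldots,-j-1$ and obtain
$$\Big[\prod_{l=1}^{\mu}\ \prod_{i=j_0+1}^{j+1}(mi-n_l)\Big]\,\delta_{j+1}
\ \in\ \D_V\delta_{j_0}\subset\cP .$$
For fixed $l$, the factors $mi-n_l$ are distinct positive integers, at most
$2mj$. Their product divides $(2mj)!$, whose $p$-adic valuation is at most
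$2mj/(p-1)$. So the valuation of the bracket is at most $2m\mu j/(p-1)\leq j/2$.
\end{demo}

This estimate is enough to make Frobenius act on $\overline{\cP}$.

\begin{prop}\label{theta}
Assume that (\ref{half}) holds. There is a $\D_k$-linear morphism
$\bar\theta:\overline{\cP}\to F^*\overline{\cP}$ such that
$$\bar\theta(\bar\delta_c)=f^{p-c}\otimes\bar\delta$$
for every integer $c$ with $1\leq c\leq p$ and $\delta_c\in\cP$.
\end{prop}

\begin{demo}
Let $\cQ$ be the $p$-adic completion of $\phi^*\cP$. It is a $\D_V$-module
without $p$-torsion, and $\cQ/p\cQ=F^*\overline{\cP}$. Write
$g=\phi(f)=f^p+p\Delta$, with $\Delta\in R_V$. By (\ref{good}) and (\ref{half}),
we have $\R_V\subset\cP[1/p]$. Hence there is a $\D_V$-linear map
$$\rho:\ R_V[1/g]=\phi^*(R_V[1/f])\longrightarrow\phi^*\R_V
\longrightarrow\cQ[1/p].$$
It vanishes on each $R_V[1/\phi(f_i)]$, and (\ref{half}) gives
\begin{equation}\label{rho}
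\rho(g^{-j-1}R_V)\subset p^{-\lfloor j/2\rfloor}\cQ .
\end{equation}

Let $u\in R_V[1/f]$. We call {\em approximation} of $u$ a sequence
$(u_\nu)_{\nu\geq1}$ such that, for some integer $l\geq0$ and all $\nu$,
$$u_\nu\in g^{-\nu-l}R_V\qquad\mbox{and}\qquad u-u_\nu\in p^\nu R_V[1/fg].$$
Approximations exist. Indeed, if $u=a/f^{pl}=a/(g-p\Delta)^l$ with $l\geq1$, we
may take
\begin{equation}\label{series}
u_\nu=a\sum_{j=0}^{\nu-1}\binom{l+j-1}{j}\,p^j\Delta^jg^{-l-j}.
\end{equation}
Let $(u_\nu)$ and $(u'_\nu)$ be two approximations of $u$, with a common $l$.
The prime ideal $pR_V$ does not contain $fg$, so
$u_\nu-u'_\nu\in p^\nu g^{-\nu-l}R_V$. By (\ref{rho}), the difference
$\rho(u_\nu)-\rho(u'_\nu)$ tends to $0$. The choice $u'_\nu=u_{\nu+1}$ shows that
$\rho(u_\nu)$ is a Cauchy sequence. Therefore
$$\theta(u)=\lim_{\nu\to\infty}\rho(u_\nu)\ \in\ \cQ[1/p]$$
exists and depends only on $u$.

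The map $\theta$ is additive. If $T\in\D_V$, then $(Tu_\nu)$ is an approximation
of $Tu$, with $l$ increased by the order of $T$. Since $T$ acts continuously on
$\cQ[1/p]$, the map $\theta$ is $\D_V$-linear. If $u\in R_V[1/f_i]$, the formula
(\ref{series}) written for $f_i$ gives an approximation of $u$ in
$R_V[1/\phi(f_i)]$, and so $\theta(u)=0$. Thus $\theta$ is defined on $\R_V$.

For $1\leq c\leq p$, we take $a=f^{p-c}$ and $l=1$ in (\ref{series}). This gives
$$\theta(\delta_c)=\sum_{j\geq0}f^{p-c}\Delta^j\otimes p^j\delta_{j+1}.$$
By (\ref{half}), the term of index $j$ lies in $p^{\lceil j/2\rceil}\cQ$. So
$\theta(\delta_c)$ belongs to $\cQ$ and is congruent to $f^{p-c}\otimes\delta$
modulo $p\cQ$. The case $c=1$ shows that $\theta(\cP)\subset\cQ$. We take for
$\bar\theta$ the reduction of $\theta:\cP\to\cQ$ modulo $p$.
\end{demo}

For the converse in Theorem \ref{maingen}, we need a substitute for Nakayama's
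lemma. Some input is necessary here, because a finitely generated $\D_V$-module
may be a $K_v$-vector space. An example is $K_v[x]e^x$, which is generated by
$e^x$.

\begin{prop}\label{nakayama}
Let $S$ be a simple quotient of the $\D_K$-module $\R_K$. For almost all $v$, the
$\D_V$-module $S_v=S\otimes_KK_v$ is not finitely generated.
\end{prop}

\begin{demo}
The support $Z$ of $S$ is irreducible and contained in $\{f=0\}$. Let $d$ be its
dimension. Choose a principal open set $U=\{w\neq0\}$ of ${\bf A}^n_K$ which meets
$Z$, with \'etale coordinates $y_1,\ldots,y_{n-d},z_1,\ldots,z_d$ such that
$Z_U=Z\cap U$ is defined by $y=0$. We shrink $U$ freely around the generic point
of $Z$. By Kashiwara's equivalence (\cite{HTT}, Theorem 1.6.1),
$$S[1/w]=\bigoplus_\beta\partial_y^{[\beta]}L,$$
where $L$ is the set of elements killed by all the $y_i$. It is a simple
holonomic $\D$-module on $Z_U$. After shrinking $U$, it is a nonzero free module
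of finite rank with an integrable connection.

\stl

Let us first prove that $L$ is a subquotient of a Gauss--Manin connection. Choose
a projective morphism $\pi:X'\to{\bf A}^n_K$, with $X'$ smooth, which is an
isomorphism over $\{f\neq0\}$. We require that $\pi^{-1}\{f=0\}=\bigcup E_i$ be a
simple normal crossing divisor, and that $E'=\pi^{-1}(Z)$ be a union of some of
the $E_i$. Put $E_I=\bigcap_{i\in I}E_i$. By generic smoothness, we may assume
that each $E_I\subset E'$ is smooth over $Z_U$.

We pass to complex points through an embedding $K\subset\C$. Let $j$ and $j'$ be
the inclusions of $\{f\neq0\}$ in $\C^n$ and in $X'$. By proper base change,
$$(Rj_*\C)|_Z=R\pi_*\big((Rj'_*\C)|_{E'}\big).$$
We have $R^tj'_*\C\cong\bigoplus_{|I|=t}\C_{E_I}$. Moreover, each sheaf
$\C_{E_I\cap E'}$ has a Mayer--Vietoris resolution by sums of sheaves $\C_{E_J}$
with $E_J\subset E'$. It follows that the cohomology sheaves of
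$(Rj_*\C)|_{Z_U}$ are local systems, and that each of their irreducible
constituents occurs in some $R^t\pi_*\C_{E_J}$ with $E_J\subset E'$.

The module $S_\C$ is a quotient of $R_\C[1/f]$, hence it is regular holonomic.
Let ${\bf L}$ be the local system of horizontal sections of $L_\C$. By the
Riemann--Hilbert correspondence (\cite{HTT}, chapter 7), the perverse sheaf
${\bf L}[d]$ is a quotient of $Rj_*\C[n]$ on $U$. Restriction to $Z_U$ is right
exact for the perverse $t$-structure. So ${\bf L}$ is a quotient of
$(R^{n-d}j_*\C)|_{Z_U}$.

Regular connections are equivalent to local systems, and Gauss--Manin connections
are regular (\cite{Del}). Hence $L_\C$ has a simple constituent in common with
$G_\C$, where $G$ is a relative de Rham cohomology module of some $E_J$ over
$Z_U$. A simple connection over $K$ becomes semisimple over $\C$, and Hom commutes
with this extension of scalars. Therefore $L$ is a subquotient of $G$ over $K$.

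\stl

For almost all $v$, these data extend over $V$. More precisely, $(y,z)$ are
\'etale coordinates on $R_V[1/w]$; the smooth $V$-algebra $C=R_V[1/w]/(y)$
satisfies $C\neq pC$; and the family $E_J$ has a model over $C$ as in Theorem
\ref{conv}. Let $L_0\subset L\otimes_KK_v$ be the free $C$-module on a fixed basis
of $L$, and put
$$\Lambda=\bigoplus_\beta\partial_y^{[\beta]}L_0 .$$
Then $\Lambda[1/p]=S_v[1/w]$ and $\Lambda\neq p\Lambda$.

Write $L$ as a quotient of a subconnection $G'$ of $G$. As a module, $G'$ is a
direct summand of $G$. So the map $G'\to L$ extends to a linear map
$\lambda:G\to L$, which has bounded denominators. If $g\in G'$ lifts a basis
vector $\ell$ of $L$, then
$\partial_z^{[\gamma]}\ell=\lambda(\partial_z^{[\gamma]}g)$. Theorem \ref{conv}
and the Leibniz rule now give a function $\kappa$, with $\kappa(i)/i\to0$, such
that
\begin{equation}\label{small}
\partial_z^{[\gamma]}L_0\subset p^{-\kappa(|\gamma|)}L_0\qquad
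\mbox{for all }\gamma .
\end{equation}

For $m\geq0$, let $\D^{(m)}$ be Berthelot's ring of operators of level $m$ on
$R_V[1/w]$ (\cite{Be2}, \S2.2). As a right $R_V[1/w]$-module, it has the basis
$$\lfloor\beta/p^m\rfloor!\ \lfloor\gamma/p^m\rfloor!\
\partial_y^{[\beta]}\partial_z^{[\gamma]},$$
where the integer parts are taken componentwise. These rings increase with $m$,
and their union is $\D_V[1/w]$. The valuation of $\lfloor\gamma/p^m\rfloor!$ is at
least $|\gamma|/p^{m+1}-d$. So (\ref{small}) shows that
$\D^{(m)}L_0\subset p^{-a}\Lambda$ for some integer $a$ depending on $m$. Since
$(\D^{(m)}L_0)[1/p]=S_v[1/w]$, every finitely generated $\D^{(m)}$-submodule of
$S_v[1/w]$ is contained in some $p^{-a'}\Lambda$.

\stl

Assume now that $u_1,\ldots,u_s$ generate $S_v$ over $\D_V$. For large $m$, the
elements $p^{-1}u_i$ belong to $\Gamma=\sum_i\D^{(m)}u_i\subset S_v[1/w]$. Then
$\Gamma$ is stable under $\D^{(m)}[1/p]=\D_{K_v}[1/w]$, and so
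$\Gamma=S_v[1/w]$. We obtain $\Lambda[1/p]\subset p^{-a'}\Lambda$, which
contradicts $\Lambda\neq p\Lambda$.
\end{demo}

\section{The proofs}\label{proofs}

\begin{demo}[Proof of Theorem \ref{maingen}]
Let $c$ be the integer of Theorem \ref{mz}. The implication $2\Rightarrow3$
follows by base change.

\stl

We prove $1\Rightarrow2$. Condition 1 implies that $\R_K=\D_K\delta$. Hence almost
all $v$ satisfy (\ref{good}), (\ref{half}), the equality of Theorem \ref{mz}, and
also
$$p\geq c,\qquad\delta_c\in\cP,\qquad\delta\in\D_V\J_V\delta .$$
Fix such a place, and let $\bar\theta$ be the morphism of Proposition \ref{theta}.

By Lemma \ref{descent}(b), the image of $\bar\theta$ is $F^*M'$ for a submodule
$M'$ of $\overline{\cP}$. It contains
$\bar\theta(\bar\delta_c)=f^{p-c}\otimes\bar\delta$. By Lemma \ref{descent}(c) and
Theorem \ref{mz}, the module $M'$ contains $\J_k\bar\delta$. So it contains
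$\bar\delta$, and $\bar\theta$ is surjective. The modules $\overline{\cP}$ and
$F^*\overline{\cP}$ have the same finite length (Lemmas \ref{descent} and
\ref{finite}). Hence $\bar\theta$ is an isomorphism. Composing its Frobenius
pull-backs, we get for each $q=p^e$ a $\D_k$-linear isomorphism
$$\bar\theta_e:\overline{\cP}\longrightarrow F^{e*}\overline{\cP},\qquad
\bar\theta_e(\bar\delta)=f^{q-1}\otimes\bar\delta .$$

We deduce that
\begin{equation}\label{sat}
\cP\cap p\R_V=p\cP .
\end{equation}
Indeed, let $T\in\D_V$ be such that $T\delta\in p\R_V$. Then $T\cdot(1/f)$ reduces
modulo $p$ to an element of $\sum_iR_k[1/f_i]$. For large $q$, we may write this
element $\sum_ib_i/f_i^q$ with $b_i\in R_k$, and Lemma \ref{descent}(a) applies to
$T$. Multiplying by $f^q$, we get $T(f^{q-1})=\sum_ib_ih_i^q$ in $R_k$. Since
$h_i\delta=0$, it follows that
$$\bar\theta_e(T\bar\delta)=T(f^{q-1})\otimes\bar\delta
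=\sum_ib_i\otimes h_i\bar\delta=0 .$$
Thus $T\bar\delta=0$, which proves (\ref{sat}).

As $\R_V$ has no $p$-torsion, (\ref{sat}) means that $\R_V/\cP$ has no
$p$-torsion. But each of its elements is killed by a power of $p$, by
(\ref{half}). Therefore $\R_V=\cP$.

Let $N$ be the product of the residue characteristics of the excluded places, and
let $A={\cal O}_K[1/N]$. The $A$-module $\R_A/\D_A\delta$ vanishes after tensoring
with the completion of $A$ at any maximal ideal. By faithful flatness, it is zero.

\stl

It remains to treat the case where condition 1 fails. For almost all $v$, we have
$(f^{p-1})^{[1/p]}\subset(f^{p-c})^{[1/p]}=\J_k$. Let
$M'=\D_k\J_k\cdot(1/f)\subset R_k[1/f]$. By Lemma \ref{descent}(c), the module
$F^*M'$ contains $f^{p-1}\otimes(1/f)$. This element corresponds to $1/f$ under
the isomorphism $F^*(R_k[1/f])\cong R_k[1/f]$. By Theorem \ref{abl} and Lemma
\ref{descent}(b), we get $M'=R_k[1/f]$. Consequently
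\begin{equation}\label{dense}
\R_V=\D_V\J_V\delta+p\R_V .
\end{equation}

The module $\R_K/\D_K\J_f\delta$ is nonzero and holonomic, so it has a simple
quotient $S$. Let $\Gamma$ be the image of $\R_V$ in $S_v$. We have
$\Gamma[1/p]=S_v$, and $\Gamma=p\Gamma$ by (\ref{dense}). Thus $\R_V\to S_v$ is
surjective, which is the last assertion of the theorem. By Proposition
\ref{nakayama}, for almost all $v$ the module $\R_V$ is not finitely generated.
So condition 3 fails.
\end{demo}

\begin{demo}[Proof of Theorem \ref{main}]
Take $K=\Q$ and $r=1$, so that $\R_A=R_A[1/f]/R_A$. The cyclic submodule $R_A$ is
contained in $\D_A\cdot(1/f)$, and $R_\Q\subset\J_f\cdot(1/f)$ since $f\in\J_f$.
Hence each condition is equivalent to the condition with the same number in
Theorem \ref{maingen}.
\end{demo}

Condition 1 is unchanged by extension of scalars, so we check it over $\C$ in the
remaining proofs.

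\stl

\begin{demo}[Proof of Corollary \ref{corci}]
As $Y$ is a rational homology manifold, $\R_\C$ coincides with the intersection
homology $\D$-module of $Y$ (see the introduction of \cite{Tor}). So it has no
nonzero quotient supported on the singular locus of $Y$. Near a smooth point of
$Y$, the $h_i$ are part of a system of coordinates. There $\J_f$ is the unit ideal
and $\delta$ generates $\R_\C$. Thus $\R_\C/\D_\C\J_f\delta$ is supported on the
singular locus, and it vanishes. The same argument applies to the ideal of the
maximal minors of the Jacobian matrix. It gives a relation over $K$ which
expresses $\delta$ in terms of the stated elements. This relation holds over
${\cal O}_K[1/N]$ for a suitable $N$.
\end{demo}

\begin{demo}[Proof of Corollary \ref{corb}]
By a theorem of T.~Torrelli (\cite{Tor}, Theorem 1.2), $Y$ is a rational homology
manifold if and only if $\tilde b_f(s)$ has no integral root. So (a) is the case
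$r=1$ of Corollary \ref{corci}.

If $f$ is log canonical, condition 1 says that $1/f$ generates $R_\C[1/f]$. This
holds if and only if $b_f(s)$ has no integral root smaller than $-1$, by a result
of Kashiwara and Bj\"ork (see \cite{Tor}, Proposition 4.2). This proves (b).

If $Y$ has rational singularities, all the roots of $\tilde b_f(s)$ are smaller
than $-1$ (\cite{Sa2}, Theorem 0.4). Then $f$ is log canonical (\cite{Kol},
Theorem 10.6), and the condition in (b) says that $\tilde b_f(s)$ has no integral
root. This proves (c).
\end{demo}

\begin{demo}[Proof of Corollary \ref{coriso}]
We use mixed Hodge modules \cite{Sa1}; see \cite{MO} for closely related
computations. The module ${\cal M}=R_\C[1/f]$ underlies the Hodge module
$j_*\Q^H[n]$, where $j$ is the inclusion of $\C^n-Y$. Its Hodge filtration begins
with $F_0{\cal M}=\J_f\cdot(1/f)$ (\cite{Sa3}, Theorem 0.4).

The quotient ${\cal M}/\D_\C F_0{\cal M}$ is supported on the singular points of
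$Y$. The largest quotient of ${\cal M}$ supported at such a point $x$ is the direct
image of the mixed Hodge structure $H=H^n(B-Y)$, where $B$ is a small ball around
$x$. The surjection onto this quotient is strict for the Hodge filtration. Hence
$F^{n+1}H=0$, and $F_0{\cal M}$ maps onto $F^nH$. So condition 1 holds if and only
if $F^nH=H$ for each $x$. By Hodge symmetry, this means that $H$ is of type
$(n,n)$.

For $n=2$, the residue embeds $H$ in $H^1(\Sigma)(-1)$, which is of type $(2,2)$;
and $H^0(\Sigma)$ has weight $0$. For $n\geq3$, the residue and Poincar\'e duality
give
$$H\cong H^{n-1}(\Sigma)(-1)\cong H^{n-2}(\Sigma)^\vee(-n).$$
The Hodge types of $H^{n-2}(\Sigma)$ are nonnegative. So $H$ is of type $(n,n)$ if
and only if $H^{n-2}(\Sigma)$ has weight $0$. Finally, for $n=3$, the weights of
$H^1(\Sigma)$ are $0$ and $1$. The graded piece of weight $1$ is the sum of the
first cohomology groups of the exceptional curves (\cite{St}).
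\end{demo}

\section{Some remarks}\label{remarks}

We end with a few comments on Theorems \ref{main} and \ref{maingen}.

\stl

- Finitely many primes must be excluded, even when $Y$ is smooth.

\begin{exem}{\em
Let $n=1$, let $p$ be a prime and let $f=x(x-p)$. Condition 1 holds. Consider the
polar part at the origin,
$$\Z_p[x,1/f]\longrightarrow\Q_p((x))/\Q_p[[x]].$$
It sends $x^{-j}(x-p)^{-i}$ to $(-p)^{-i}x^{-j}$ plus poles of lower order, so it
is surjective. Its target is the strictly increasing union of the submodules
generated by the elements $p^{-i}x^{-1}$. Hence $\Z_p[x,1/f]$ is not finitely
generated.}
\end{exem}

- Condition 1 is stronger than the generation of $R_\Q[1/f]$ by $1/f$. Indeed, if
we replace $f$ by a large power, then $1/f$ becomes a generator over $\Q$, whereas
neither $R_A[1/f]$ nor $\J_f\cdot(1/f)$ changes.

\stl

- Condition 2 passes to every ${\cal O}_K[1/N]$-algebra by base change. Moreover,
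$\R_V$ is finitely generated if and only if $\R_V/\D_V\delta_j=0$ for some $j$, and
this is insensitive to a faithfully flat extension of $V$. So, for almost all $v$,
the criterion also holds over every discrete valuation ring which dominates $V$,
ramified or not.

\stl

- We do not treat the modules $H^i_{(h_1,\ldots,h_r)}(R_V)$ with $i<r$. They are
only subquotients of sums of localizations, and Theorem \ref{mz} does not give the
surjectivity of the analogue of $\bar\theta$. Is such a module finitely generated
for almost all $v$ exactly when, over $\C$, it is generated by the step $F_0$ of
its Hodge filtration?

\begin{thebibliography}{99}

\bibitem{ABL} J. \`Alvarez Montaner, M. Blickle, G. Lyubeznik, {\em Generators of
$D$-modules in positive characteristic}, Math. Res. Lett. 12 (2005), 459--473.

\bibitem{BK} D. Barlet, M. Kashiwara, {\em Le r\'eseau $L^2$ d'un syst\`eme
holonome r\'egulier}, Invent. Math. 86 (1986), 35--62.

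\bibitem{Bav} V. V. Bavula, {\em Dimension, multiplicity, holonomic modules, and an
analogue of the inequality of Bernstein for rings of differential operators in
prime characteristic}, Represent. Theory 13 (2009), 182--227.

\bibitem{Bern} J. Bernstein, {\em The analytic continuation of generalized functions
with respect to a parameter}, Funct. Anal. Appl. 6 (1972), 273--285.

\bibitem{Be1} P. Berthelot, {\em G\'eom\'etrie rigide et cohomologie des vari\'et\'es
alg\'ebriques de caract\'eristique $p$}, M\'em. Soc. Math. France 23 (1986), 7--32.

\bibitem{Be2} P. Berthelot, {\em $\D$-modules arithm\'etiques I. Op\'erateurs
diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996), 185--272.

\bibitem{BV} F. Beukers, M. Vlasenko, {\em Dwork crystals I}, Int. Math. Res. Not.
(2021), 8807--8844.

\bibitem{BBLSZ} B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh, W. Zhang, {\em Local
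cohomology modules of a smooth $\Z$-algebra have finitely many associated primes},
Invent. Math. 197 (2014), 509--519.

\bibitem{Bit} T. Bitoun, {\em Length of local cohomology in positive characteristic
and ordinarity}, Int. Math. Res. Not. (2020), 1921--1932.

\bibitem{BB} T. Bitoun, A. Bode, {\em Extending meromorphic connections to
coadmissible $\D$-modules}, J. Reine Angew. Math. 778 (2021), 97--118.

\bibitem{BMS} M. Blickle, M. Musta\c t\u a, K. E. Smith, {\em $F$-thresholds of
hypersurfaces}, Trans. Amer. Math. Soc. 361 (2009), 6549--6565.

\bibitem{Del} P. Deligne, {\em \'Equations diff\'erentielles \`a points singuliers
r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{Dodd} C. Dodd, {\em Differential operators, gauges, and mixed Hodge
modules}, arXiv:2210.12611.

\bibitem{HY} N. Hara, K. Yoshida, {\em A generalization of tight closure and
multiplier ideals}, Trans. Amer. Math. Soc. 355 (2003), 3143--3174.

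\bibitem{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, {\em $D$-modules, perverse sheaves,
and representation theory}, Progress in Math. 236, Birkh\"auser, 2008.

\bibitem{Kas} M. Kashiwara, {\em $B$-functions and holonomic systems}, Invent. Math.
38 (1976), 33--53.

\bibitem{Katz} N. Katz, {\em Algebraic solutions of differential equations
($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972), 1--118.

\bibitem{Kol} J. Koll\'ar, {\em Singularities of pairs}, Proc. Sympos. Pure Math. 62,
Part 1 (1997), 221--287.

\bibitem{Ly1} G. Lyubeznik, {\em Finiteness properties of local cohomology modules
(an application of $D$-modules to commutative algebra)}, Invent. Math. 113 (1993),
41--55.

\bibitem{Ly2} G. Lyubeznik, {\em A characteristic-free proof of a basic result on
$\D$-modules}, J. Pure Appl. Algebra 215 (2011), 2019--2023.

\bibitem{LSW} G. Lyubeznik, A. K. Singh, U. Walther, {\em Local cohomology modules
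supported at determinantal ideals}, J. Eur. Math. Soc. 18 (2016), 2545--2578.

\bibitem{MO} M. Musta\c t\u a, S. Olano, {\em On a conjecture of Bitoun and
Schedler}, Int. Math. Res. Not. (2023).

\bibitem{MZ} M. Musta\c t\u a, W. Zhang, {\em Estimates for $F$-jumping numbers and
bounds for Hartshorne--Speiser--Lyubeznik numbers}, Nagoya Math. J. 210 (2013),
133--160; arXiv:1110.5687.

\bibitem{Og} A. Ogus, {\em $F$-isocrystals and de Rham cohomology II. Convergent
isocrystals}, Duke Math. J. 51 (1984), 765--850.

\bibitem{Sa1} M. Saito, {\em Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26
(1990), 221--333.

\bibitem{Sa2} M. Saito, {\em On $b$-function, spectrum and rational singularity},
Math. Ann. 295 (1993), 51--74.

\bibitem{Sa3} M. Saito, {\em On the Hodge filtration of Hodge modules}, Mosc. Math.
J. 9 (2009), 161--191.

\bibitem{St} J. Steenbrink, {\em Mixed Hodge structures associated with isolated
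singularities}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 513--536.

\bibitem{Tor} T. Torrelli, {\em Intersection homology $\D$-module and Bernstein
polynomials associated with a complete intersection}, Publ. Res. Inst. Math. Sci. 45
(2009), 645--660.

\bibitem{WZ} U. Walther, W. Zhang, {\em Local cohomology --- an invitation},
arXiv:2106.09796.

\end{thebibliography}

\end{document}
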